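\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SLTwo}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\title[Congruences for Generalized Frobenius Partitions]
{Congruences for Generalized Frobenius Partitions By Orders at Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
We classify the Ramanujan-type congruences for $k$-colored Frobenius partitions
modulo primes $\ell\nmid 6k$ with $\ell\le 2\sqrt{k}$, and prove the analogue
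of the theorem of Kiming and Olsson for all but finitely many $k$. We also
prove two conjectures of R.~Chen on the more general functions
$c\psi_{k,\beta}(n)$, along with three sporadic congruences that he found
numerically.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-colored Frobenius partition of $n$ is an array with two rows of equal
length, each row a set of distinct elements from $k$ copies of the non-negative
integers, such that the length plus the sum of the entries is $n$. For example
the $2$-colored Frobenius partitions of $1$ are $\binom{0_1}{0_1}$,
$\binom{0_1}{0_2}$, $\binom{0_2}{0_1}$, and $\binom{0_2}{0_2}$. These were
introduced by Andrews \cite{Andrews}, and their number is denoted by
$c\phi_k(n)$. In particular $c\phi_1(n)$ is the partition function $p(n)$.
We set
\begin{align*}
E(z;q)&=\prod_{j=1}^\infty(1+zq^{j-1})(1+z^{-1}q^j),
&
E(z;q)^k&=\sum_{n\ge0}\sum_{r\in\Z}c_k(n,r)z^rq^n,
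\end{align*}
so that $c\phi_k(n)=c_k(n,0)$. Jiang, Rolen, and Woodbury \cite{JRW} allowed
rows of different lengths, which leads to the functions
\begin{align*}
c\psi_{k,\beta}(n)&=c_k\left(n,\tfrac k2-\beta\right),
&\beta&\in\tfrac k2+\Z,\quad 0\le\beta\le\tfrac k2.
\end{align*}
Throughout, $\ell$ is a prime with $\ell\nmid 6k$. We are interested in
congruences
\begin{align}\label{EqCong}
c\psi_{k,\beta}(\ell n+\delta)\equiv0\pmod{\ell}\qquad\mbox{for all }n\ge0,
\end{align}
where $0\le\delta<\ell$. Such a congruence is called canonical if
$24k\delta\equiv12\beta^2-2k^2\pmod\ell$. For $c\phi_k$ this means
$24\delta\equiv k\pmod\ell$.

For $p(n)$, Kiming and Olsson \cite{KO} proved that every congruence
\eqref{EqCong} is canonical, and Ahlgren and Boylan \cite{AB} then proved that
Ramanujan's three congruences are the only ones. Dewar \cite{Dewar} treated
$c\phi_2$, and Garvan and Sellers \cite{GS} gave congruences with $k$
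arbitrarily large. The theorem of Kiming and Olsson was extended to $c\phi_k$
by Garthwaite and Jameson \cite{GJ} when $\Jac{k(k-24)}{\ell}=-1$, and by
Ahlgren and Castillo when $k$ is prime and $5\le k<\ell$. The latter authors
also found all congruences for $k=5,7,11,13$ (see \cite[Section 1]{Chen}).

Recently Chen \cite[Theorem 1.1]{Chen} proved that the canonical congruence
holds for all $\beta$ simultaneously if and only if
\begin{align}\label{EqList}
\ell=5,\ k\equiv1,2\ (\mathrm{mod}\ 5),\quad\mbox{or}\quad
\ell=7,\ k\equiv1,4,5\ (\mathrm{mod}\ 7),\quad\mbox{or}\quad
\ell=11,\ k\equiv1,5,7\ (\mathrm{mod}\ 11).
\end{align}
For prime $k$ he deduced the same statement for a single $\beta$. In
\cite[Section 4]{Chen} he asked for the classification for a single $\beta$
and arbitrary $k$, and for the classification of the non-canonical congruences.
Our first theorem answers both questions in a range that places no restriction
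on the factorization of $k$.

\begin{theorem}\label{TheoremMain}
Suppose $k>\ell$ and let $k_0$ be the least positive residue of $k$ modulo
$\ell$. Suppose $k_0^2<4k$, and that the denominator of $\beta/k$ is either
not divisible by $4$ or is greater than $2k_0$. Then \eqref{EqCong} holds if
and only if it is canonical and \eqref{EqList} holds. In particular this
classifies the congruences for $c\phi_k$ whenever $\ell\le2\sqrt k$.
\end{theorem}

The next theorem has no restriction on the size of $\ell$.

\begin{theorem}\label{TheoremKO}
There are only finitely many non-canonical congruences \eqref{EqCong}, over
all $k$, $\beta$, and $\ell\nmid 6k$, for which the denominator of $\beta/k$
is not divisible by $4$. In particular, for all sufficiently large $k$ and all
$\ell\nmid6k$, a congruence $c\phi_k(\ell n+\delta)\equiv0\pmod\ell$ implies
$24\delta\equiv k\pmod\ell$.
\end{theorem}

We also prove Conjectures 4.3 and 4.2 of \cite{Chen}. The latter was stated for
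all $\beta$ simultaneously, and we obtain it for each $\beta$ separately.

\begin{theorem}\label{TheoremNoncanonical}
If \eqref{EqList} holds, then for every $\beta$ the only congruence
\eqref{EqCong} is the canonical one.
\end{theorem}

\begin{theorem}\label{TheoremSeven}
Let $m$ and $a$ be positive integers and $k=2+7^{2m}$. Fix $\beta$, and define
$0\le\delta<7^a$ by $24k\delta\equiv12\beta^2-2k^2\pmod{7^a}$. Then
$c\psi_{k,\beta}(7^an+\delta)\equiv0\pmod 7$ for all $n\ge0$ if and only if
$a\ge2m+1$.
\end{theorem}

The condition on $\beta$ in Theorem \ref{TheoremMain} cannot be dropped, as the
following examples show. In each of them $k_0=4$ and $\beta/k$ has denominator
$8$. The first congruence and the two modulo $13$ were observed, without proof,
in \cite[(4.11), (4.5), (4.6)]{Chen}.

\begin{theorem}\label{TheoremSporadic}
For all $n\ge0$,
\begin{gather*}
c\psi_{24,3}(5n+3)\equiv c\psi_{24,3}(5n+4)\equiv
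c\psi_{24,9}(5n+2)\equiv c\psi_{24,9}(5n+3)\equiv0\pmod5,\\
c\psi_{56,7}(13n+2)\equiv c\psi_{56,21}(13n+12)\equiv0\pmod{13}.
\end{gather*}
\end{theorem}

We do not determine the finite set in Theorem \ref{TheoremKO}. We also do not
classify the canonical congruences for a single $\beta$ outside the range of
Theorem \ref{TheoremMain}, for example when $k$ is composite and less than
$\ell$.

\section{Preliminaries}

We write $e(x)=\exp(2\pi ix)$, $q=e(\tau)$, and
$\eta=q^{1/24}\prod_{j\ge1}(1-q^j)$. For $r\in\Z$ we set
\begin{align*}
\nu_k(r)&=-\frac k{24}+\frac{r(k-r)}{2k},
&
f_{k,r}&=q^{\nu_k(r)}\sum_{n\ge0}c_k(n,r)q^n.
\end{align*}
By the Jacobi triple product identity,
\begin{align*}
\eta^kf_{k,r}=\sum_{\substack{x\in\Z^k\\x_1+\dots+x_k=r}}
q^{\frac12(x_1^2+\dots+x_k^2)-\frac{r^2}{2k}}.
\end{align*}
This is the theta series of a coset of the root lattice $A_{k-1}$ in its dual.
Thus $f_{k,r}$ depends only on $\pm r$ modulo $k$, and Poisson summation gives
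\begin{align}\label{EqS}
f_{k,r}(-1/\tau)=\frac{(-i\tau)^{-1/2}}{\sqrt k}
\sum_{s\bmod k}e\left(\frac{rs}{k}\right)f_{k,s}(\tau).
\end{align}
For $0\le r\le k$ the series $f_{k,r}$ begins with $\binom krq^{\nu_k(r)}$.

We fix a prime of $\overline{\mathbb Q}$ above $\ell$, and from now on all
series are reduced modulo this prime. Their exponents will be $\ell$-integral
rational numbers, and so have residues in $\F_\ell$. For
$f=\sum a(\nu)q^\nu$ and $c\in\F_\ell$ we let
\begin{align*}
f^{(c)}&=\sum_{\nu\equiv c}a(\nu)q^\nu,
&\Theta f&=\sum\nu a(\nu)q^\nu,
&f|U&=\sum_{\nu\equiv0}a(\nu)q^{\nu/\ell}.
\end{align*}
The order of $f$ is its least exponent with a non-zero coefficient. We note
that $(f(q)g(q^\ell))^{(c)}=f^{(c)}(q)g(q^\ell)$ and
$(f(q)g(q^\ell))|U=(f|U)g$. Given $\beta$ and $\delta$ we always put
\begin{align*}
b&=\tfrac k2-\beta,
&c&\equiv\delta+\nu_k(b)\pmod\ell,
&\cC&=\{cx^2:x\in\F_\ell^\times\},
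&f^{\cC}&=\sum_{c'\in\cC}f^{(c')}.
\end{align*}
Then \eqref{EqCong} says that $f_{k,b}^{(c)}=0$, and it is canonical exactly
when $c=0$.

Let $M_w$ be the space of $q$-expansions of modular forms of weight $w\in\Z$ on
$\Gamma(24k)$ over $\overline{\F}_\ell$, in the sense of Katz. The filtration
$\omega(h)$ of a non-zero $h\in M_w$ is the least $w'$ with $h\in M_{w'}$. We
use the following standard facts, for which see \cite{Katz1,Katz2} and
\cite[Section 4]{Gross}.
\begin{enumerate}
\item[(a)] We have $M_w\subseteq M_{w+\ell-1}$, and the algebra $\sum_wM_w$ is
graded by the weight modulo $\ell-1$. The group $\SLTwo$ acts on this algebra,
preserving each $M_w$, compatibly with reduction from characteristic zero.
\item[(b)] The operator $\Theta$ maps $M_w$ to $M_{w+\ell+1}$ and commutes with
$\SLTwo$. If $\ell\nmid\omega(h)$, then $\Theta h\ne0$ and
$\omega(\Theta h)=\omega(h)+\ell+1$.
\item[(c)] If $h\in M_w$ and $h|\gamma$ has order greater than $w/12$ for every
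$\gamma\in\SLTwo$, then $h=0$. This follows from the valence formula.
\end{enumerate}

For $\kappa\in\frac12+\Z$ we let $\cF_\kappa$ be the space of series $f$ such
that $h=\eta^{\ell m}f$ lies in $M_w$ for some odd $m>0$, where
$w=\kappa+\ell m/2$. For instance $f_{k,r}\in\cF_{-1/2}$. Multiplication by
$\eta^{\ell m}$ commutes with $\Theta$. With
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we define
\begin{align*}
f|_\kappa S=i^w\eta^{-\ell m}(h|S).
\end{align*}
This is independent of $m$. When $f$ comes from characteristic zero, it is the
reduction of $(-i\tau)^{-\kappa}f(-1/\tau)$. If $2j\ge0$ is a multiple of
$\ell-1$, then
\begin{align}\label{EqSRules}
f|_{\kappa+2j}S&=(-1)^jf|_\kappa S,
&(f^\ell)|_{\ell\kappa}S&=(f|_\kappa S)^\ell,
&f^\cC|_{\kappa+\ell^2-1}S&=(f|_\kappa S)^\cC.
\end{align}
The last identity holds because $f\mapsto f^\cC$ is a polynomial of degree at
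most two in $\Theta^{(\ell-1)/2}$. We call a subspace of $\cF_\kappa$ stable if
it is preserved by $|_\kappa S$ and by $q^\nu\mapsto e(\nu)q^\nu$. By (c), a
stable space whose elements all have order greater than $\kappa/12$ is zero.

In Section 3 we move a congruence to the other cusps and factor the resulting
series. In Section 4 we draw conclusions from the orders at the cusps. The
theorems are proved in Sections 5 and 6.

\section{Transformations for $f_{k,r}$}

For $r\in\Z$ we define
\begin{align*}
F_r=\sum_{\substack{s\bmod k\\ \nu_k(s)-\nu_k(r)\in\Z}}
e\left(\frac{bs}{k}\right)f_{k,s}.
\end{align*}
The sum includes $s=\pm r$, and every $s$ in it satisfies $k\mid s^2-r^2$. We
put $\epsilon_0=1$ and $\epsilon_r=2\cos(2\pi br/k)$ for $r>0$. Roots of unity
of order prime to $\ell$ remain distinct after reduction, so
\begin{align}\label{EqCos}
\epsilon_r=0\mbox{ in }\overline\F_\ell
\quad\Longleftrightarrow\quad 4br/k\mbox{ is an odd integer}.
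\end{align}

The first part of the next proposition is of a type familiar from the work of
Radu \cite{Radu}. Separating the components by their exponents modulo $1$ is
also how Chen treats prime $k$ in \cite[Proposition 4.1]{Chen}. In that case
each $F_r$ is a multiple of $f_{k,r}$, which fails for general $k$.

\begin{proposition}\label{PropPropagate}
If \eqref{EqCong} holds, then $f_{k,b}^\cC=0$, and $F_r^\cC=0$ for every $r$.
\end{proposition}
\begin{proof}
Let $f=f_{k,b}$. The first claim is trivial for $c=0$. For $c\ne0$ we have
\begin{align*}
0=f^{(c)}=\left(1-(\Theta-c)^{\ell-1}\right)f=-\sum_{j=1}^{\ell-1}c^{-j}\Theta^jf.
\end{align*}
After multiplying by $\eta^{\ell m}$ we may separate the weights modulo
$\ell-1$, by (a) and (b). This gives
$\Theta f+\Jac c\ell\Theta^{(\ell+1)/2}f=0$, which says $f^\cC=0$. By
\eqref{EqS} and \eqref{EqSRules} we then have $\sum_se(bs/k)f_{k,s}^\cC=0$. The
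terms with exponents in $\nu_k(r)+\Z$ make up $F_r^\cC$.
\end{proof}

Next we apply the binomial theorem modulo $\ell$, as was done in \cite{GS}.

\begin{proposition}\label{PropFactor}
Suppose $k=k_0+Lk_1$, where $L>1$ is a power of $\ell$ and $k_0,k_1\ge1$. Then
\begin{align*}
f_{k,r}(q)&=\sum_{s\in\Z}f_{k_0,r-Ls}(q)\,G_{r,s}(q^L),
&
G_{r,s}(q)&=q^{\frac{(k_1r-ks)^2}{2k_0k_1k}}f_{k_1,s}(q).
\end{align*}
The exponents of $G_{r,s}$ are $\ell$-integral, even if $\ell\mid k_1$.
\end{proposition}
\begin{proof}
We take the coefficient of $z^r$ in
$E(z;q)^k=E(z;q)^{k_0}E(z^L;q^L)^{k_1}$ and use that
\begin{align*}
\nu_k(r)-\nu_{k_0}(r-Ls)-L\nu_{k_1}(s)
=\frac{(r-Ls)^2}{2k_0}+\frac{Ls^2}{2k_1}-\frac{r^2}{2k}
=\frac{L(k_1r-ks)^2}{2k_0k_1k}.
\end{align*}
Modulo $\Z$, the exponents of $G_{r,s}$ are
$\frac{k_1r^2}{2k_0k}-\frac{rs}{k_0}+\frac{Ls^2}{2k_0}+\frac s2-\frac{k_1}{24}$.
\end{proof}

\section{Orders at Cusps}

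We begin with small $k$, where the filtration argument of Kiming and Olsson
\cite{KO} applies.

\begin{proposition}\label{PropSmall}
If $k<2\ell-1$, then every congruence \eqref{EqCong} is canonical.
\end{proposition}
\begin{proof}
Take an odd $m$ with $\ell m\ge k$, and let $h=\eta^{\ell m}f_{k,b}\in M_w$,
where $w=(\ell m-1)/2$. The sum in \eqref{EqS} begins with $q^{-k/24}$, so
$h\ne0$. Every $h|\gamma$ is a linear combination of the series
$\eta^{\ell m}f_{k,s}$, and so has order at least
\begin{align*}
\frac{\ell m-k}{24}>\frac{w-(\ell-1)}{12}.
\end{align*}
By (c) we have $\omega(h)=w$. Since $w\equiv\frac{\ell-1}2\pmod\ell$, it
follows from (b) that $\omega(\Theta^jh)=w+j(\ell+1)$ for
$0\le j\le\frac{\ell+1}2$. Thus $\Theta^{(\ell+1)/2}h\ne\pm\Theta h$. This
contradicts Proposition \ref{PropPropagate} when $c\ne0$.
\end{proof}

Now suppose $k=k_0+\ell k_1$ with $0<k_0<\ell$ and $k_1\ge1$. We say that an
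integer $r\ge0$ is admissible if
\begin{align*}
r^2<k,\qquad 2r^2\le k_0\ell,\qquad\epsilon_r\ne0.
\end{align*}
We say that an integer $u$ with $0\le u\le k_0/2$ is missing if no admissible
$r$ satisfies $r\equiv\pm u\pmod{k_0}$. The following is the main step.

\begin{proposition}\label{PropRank}
Suppose \eqref{EqCong} holds. Then the rank of the matrix
\begin{align*}
\left(f_{k_0,u}^{(c')}\right)_{c'\in\cC,\ 0\le u\le k_0/2},
\end{align*}
over the field of Laurent series in $q^{1/(24kk_0)}$, is at most the number of
missing $u$.
\end{proposition}
\begin{proof}
Let $r$ be admissible. We apply Proposition \ref{PropFactor}, with $L=\ell$, to
each $f_{k,t}$ occurring in $F_r$. The resulting summand is unchanged by
$(t,s)\mapsto(t+k,s+k_1)$, so that
\begin{align*}
F_r=\sum_{s=0}^{k_1-1}\ \sum_{\substack{t\in\Z\\ \nu_k(t)-\nu_k(r)\in\Z}}
e\left(\frac{bt}k\right)f_{k_0,t-\ell s}(q)\,G_{t,s}(q^\ell)
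=\sum_{0\le u\le k_0/2}f_{k_0,u}(q)H_{r,u}(q^\ell).
\end{align*}
Here $H_{r,u}$ is the sum of the terms $e(bt/k)G_{t,s}$ with
$t-\ell s\equiv\pm u\pmod{k_0}$.

We determine the $G_{t,s}$ of least order. If $0<s<k_1$, then the order of
$G_{t,s}$ is at least $\nu_{k_1}(s)\ge-\frac{k_1}{24}+\frac14$. The series
$G_{t,0}$ has leading coefficient $1$ and order
\begin{align*}
\mu_t=-\frac{k_1}{24}+\frac{k_1t^2}{2k_0k}.
\end{align*}
As $k\mid t^2-r^2$ and $r^2<k$, we have $\mu_t>\mu_r$ unless $t=\pm r$.
Furthermore
\begin{align*}
\mu_r+\frac{k_1}{24}<\frac{r^2}{2k_0\ell}\le\frac14.
\end{align*}
So the least order occurs exactly at $(t,s)=(\pm r,0)$. Thus
$q^{-\mu_r}H_{r,u}$ has no negative exponents, and its constant term is
$\epsilon_r$ if $u\equiv\pm r\pmod{k_0}$ and is zero otherwise.

We choose one admissible $r$ for each $u$ that is not missing. By their leading
terms, the corresponding vectors $(H_{r,u}(q^\ell))_u$ are linearly
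independent. By Proposition \ref{PropPropagate}, for $c'\in\cC$ we have
\begin{align*}
0=F_r^{(c')}=\sum_uf_{k_0,u}^{(c')}(q)H_{r,u}(q^\ell).
\end{align*}
Therefore these vectors lie in the kernel of the matrix.
\end{proof}

Lastly we need three identities. For $u\in\Z$ we let
$\theta_u=\eta^2f_{2,u}=\sum_{x\equiv u\ (2)}q^{x^2/4}$.

\begin{proposition}\label{PropU}
For $\ell=7$ we have
\begin{align}\label{EqU7}
f_{2,u}|U&=3(-1)^u\eta^4\theta_{u+1},
&(\eta^4\theta_u)|U&=-2\eta^4\theta_u^7.
\end{align}
For $\ell=13$ there is a constant $C\in\F_{13}$ such that
\begin{align}\label{EqU13}
f_{4,u}|U=C(-1)^u\eta^{12}f_{4,u+2}.
\end{align}
\end{proposition}
\begin{proof}
Each claim has the form $f_u|U=g_u$, with $f_u\in\cF_\kappa$ and
$g_u\in\cF_\lambda$, where
\begin{align*}
(\kappa,\lambda)=(-\tfrac12,\tfrac52),\quad(\tfrac52,\tfrac{11}2),
\quad(-\tfrac12,\tfrac{11}2),
\end{align*}
respectively. Since the coefficients lie in $\F_\ell$, we must show that
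$D_u=f_u^{(0)}-g_u^\ell$ is zero. The values of $\ell\lambda-\kappa$ are $18$,
$36$, and $72$. Each is a multiple of $\ell-1$ that is greater than $\ell-1$.

We first check that $D_u\in\cF_{\ell\lambda}$. Suppose
$h=\eta^{\ell m}f_u^{(0)}$ is non-zero. As $\Theta h=0$, by (b) we have
$\ell\mid\omega(h)$. As $f_u^{(0)}=f_u-\Theta^{\ell-1}f_u$, the number
$\omega(h)-\ell m/2$ is congruent to $\kappa$ modulo $\ell-1$ and is at most
$\kappa+\ell^2-1$. It therefore differs from $\ell\lambda$ by a multiple of
$\ell(\ell-1)$, and is less than $\ell\lambda+\ell(\ell-1)$. So it is at most
$\ell\lambda$.

Next we check that the $D_u$ span a stable space. Let $A$ be the matrix in
\eqref{EqS}, with $k=2$ in the first two cases and $k=4$ in the third. Its
entries lie in $\F_\ell$, because $\sqrt2\in\F_7$ and $i\in\F_{13}$. For the
vectors $f=(f_u)$ and $g=(g_u)$ we find from \eqref{EqS} and \eqref{EqSRules}
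that $f|_\kappa S=Af$, and that $g|_\lambda S$ is $-Ag$, $Ag$, and $Ag$
respectively. In each case the sign is $(-1)^{(\ell\lambda-\kappa)/2}$. By
\eqref{EqSRules} we obtain $D|_{\ell\lambda}S=\pm AD$. Moreover the exponents
of both $f_u|U$ and $g_u$ lie in $\rho_u+\Z_{\ge0}$, where
\begin{align*}
(\rho_0,\rho_1)&=(\tfrac5{12},\tfrac16),
&(\rho_0,\rho_1)&=(\tfrac16,\tfrac{11}{12}),
&(\rho_0,\rho_{\pm1},\rho_2)&=(\tfrac56,\tfrac{17}{24},\tfrac13).
\end{align*}
So the span is stable.

It remains to check that each $f_u|U-g_u$ has order greater than $\lambda/12$.
The only exponents not exceeding $\lambda/12$ are $\frac16$, $\frac16$, and
$\frac13$ respectively. In the first two cases the terms cancel, because
$f_{2,1}=q^{1/6}(2+4q+\cdots)$ and $\eta^4\theta_0=q^{1/6}(1-2q+\cdots)$. In
the third case we choose $C$ so that they cancel.
\end{proof}

\section{Proofs Of Theorems \ref{TheoremMain}, \ref{TheoremKO}, and \ref{TheoremNoncanonical}}

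\begin{proof}[Proof of Theorem \ref{TheoremMain}]
The conditions are sufficient by Chen's theorem. Conversely suppose that
\eqref{EqCong} holds, and let $0\le r\le k_0/2$. Then $r^2<k$ and
$2r^2\le k_0\ell$. If $\epsilon_r=0$, then by \eqref{EqCos} the denominator of
$b/k$ is a multiple of $4$ that divides $4r\le2k_0$. It then equals the
denominator of $\beta/k$, contrary to our hypothesis. So no $u$ is missing, and
Proposition \ref{PropRank} gives $f_{k_0,u}^{(c)}=0$ for all $u$.
Proposition \ref{PropSmall}, applied to $k_0$, shows that $c=0$. Chen's
theorem, applied to $k_0$, now gives \eqref{EqList}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremKO}]
Suppose we have such a congruence. By Proposition \ref{PropSmall} and Theorem
\ref{TheoremMain},
\begin{align*}
2\sqrt k\le k_0<\ell\le\frac{k+1}2.
\end{align*}
It is thus enough to reach a contradiction when $\ell$ is large. By
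\eqref{EqCos} every $\epsilon_r$ is non-zero, and $\cC$ is the set of quadratic
residues or the set of non-residues. We write $\nu=\nu_k$.

First suppose $k_0\ge R$, where $R=\lfloor\ell^{3/5}\rfloor$. Let $0\le r\le R$.
If there is no $s$ with $0\le s<r$ and $k\mid r^2-s^2$, then $F_r$ begins with
$\epsilon_r\binom krq^{\nu(r)}$. This coefficient is non-zero since $r\le k_0$,
so Proposition \ref{PropPropagate} shows that $\nu(r)\notin\cC$. The other
values of $r$ satisfy $(r-s)(r+s)=tk$ with $1\le t\le R^2/k\le\ell^{1/5}$, and
by the divisor bound there are $O(\ell^{3/10})$ of them. However
$\nu(r)=\frac k{12}-\frac{(k-2r)^2}{8k}$ is a quadratic polynomial with
distinct roots modulo $\ell$. Completion and Weil's bound
\cite[Chapters 11 and 12]{IK} give
\begin{align*}
\sum_{0\le r\le R}\Jac{\nu(r)}{\ell}\ll\sqrt\ell\log\ell.
\end{align*}
So $\nu(r)\in\cC$ for $(\frac12+o(1))R$ values of $r$, a contradiction.

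Next suppose $k_0<R$. We set $I=\lfloor\sqrt k/4\rfloor$ and
$J=\lfloor\ell^{3/10}\rfloor$, so that $J=o(I)$ and $I\le k_0/8$. We consider
the pairs $(n,r)$ with $0\le n<J\le r\le I$. Any $s\ne r$ with $0\le s\le k/2$
that occurs in $F_r$ has $s\ge\sqrt k$, and so
\begin{align*}
\nu(s)-\nu(r)\ge\frac{\sqrt k-1}2-\frac{\sqrt k}8>J.
\end{align*}
Thus the coefficient of $q^{\nu(r)+n}$ in $F_r$ is $\epsilon_rc_k(n,r)$. It
follows that $c_k(n,r)\equiv0\pmod\ell$ whenever $\nu(r)+n\in\cC$. By Burgess's
theorem \cite{Burgess}, the Legendre symbol has sum $o(J)$ on any $J$
consecutive residues. Hence
\begin{align}\label{EqManyZeros}
c_k(n,r)\equiv0\pmod\ell\quad\mbox{for at least }(\tfrac12+o(1))IJ
\mbox{ of our pairs}.
\end{align}

On the other hand, we may write
$E(z;q)^k=(1+z)^k\sum_n\sum_{|j|\le n}b_{n,j}z^jq^n$, with integers $b_{n,j}$
and $b_{n,-n}=\binom kn$. With $\fall xj=x(x-1)\cdots(x-j+1)$ we have
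\begin{align*}
c_k(n,r)&=\sum_{|j|\le n}b_{n,j}\binom k{r-j}
=\frac{\fall k{r-n}}{(r+n)!}P_n(r),\\
P_n(x)&=\sum_{|j|\le n}b_{n,j}\fall{(k-x+n)}{n-j}\,\fall{(x+n)}{n+j}.
\end{align*}
The factor in front of $P_n(r)$ is a unit modulo $\ell$, since $r+n<k_0$. Also
\begin{align*}
P_n(-n)=\binom kn(k+1)(k+2)\cdots(k+2n)
\end{align*}
is a unit, since $n\le k_0$ and $k_0+2n<\ell$. So $P_n$ is a non-zero
polynomial modulo $\ell$, of degree at most $2n$. Therefore $c_k(n,r)$ vanishes
modulo $\ell$ for at most $J^2=o(IJ)$ of our pairs. This contradicts
\eqref{EqManyZeros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremNoncanonical}]
The canonical congruence holds by Chen's theorem. Suppose \eqref{EqCong} holds
with $c\ne0$. By Proposition \ref{PropSmall} we have $k\ge2\ell-1$, and then
$k_0^2<4k$ in every case of \eqref{EqList}. By Theorem \ref{TheoremMain} we
must have $4\mid k$ and $k_0>1$. We note from \eqref{EqCos} that all $r$ with
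$\epsilon_r=0$ have the same parity.

Suppose $(k_0,\ell)$ is $(5,7)$, $(5,11)$, or $(7,11)$. Then $k\ge40$, and
every $0\le r<k_0$ satisfies $r^2<k$ and $2r^2\le k_0\ell$. For $0<u\le k_0/2$
the integers $u$ and $k_0-u$ have opposite parity, so one of them is
admissible. No $u$ is missing, and Proposition \ref{PropRank} contradicts
Proposition \ref{PropSmall} for $k_0$.

This leaves $(k_0,\ell)=(2,5)$ and $(4,7)$. Here $0$ is not missing, and at
most one of $1$ and $2$ is missing. So the matrix in Proposition \ref{PropRank}
has rank at most one, and it suffices to find a non-zero $2\times2$ minor. One
exists whenever two of the series $f_{k_0,u}^\cC$ have orders that are
incongruent modulo $\ell$.

For $(2,5)$ we have
\begin{align*}
f_{2,0}&=q^{-1/12}(1+4q+9q^2+\cdots),
&f_{2,1}&=q^{1/6}(2+4q+12q^2+\cdots),
\end{align*}
with $-\frac1{12}\equiv2$ and $\frac16\equiv1$. If $\cC=\{1,4\}$, then the
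orders of $f_{2,0}^\cC$ and $f_{2,1}^\cC$ are congruent to $4$ and $1$. If
$\cC=\{2,3\}$, then
\begin{align*}
f_{2,0}^{(2)}f_{2,1}^{(3)}-f_{2,0}^{(3)}f_{2,1}^{(2)}=-4q^{25/12}+\cdots\ne0.
\end{align*}
For $(4,7)$ we have
\begin{align*}
f_{4,0}&=q^{-1/6}(1+16q+68q^2+\cdots),
&f_{4,1}&=4q^{5/24}+\cdots,
&f_{4,2}&=6q^{1/3}+\cdots,
\end{align*}
with $-\frac16\equiv1$, $\frac5{24}\equiv4$, and $\frac13\equiv5$. If
$\cC=\{1,2,4\}$, then the orders of $f_{4,0}^\cC$ and $f_{4,1}^\cC$ are
congruent to $1$ and $4$. If $\cC=\{3,5,6\}$, then the orders of $f_{4,0}^\cC$
and $f_{4,2}^\cC$ are congruent to $3$ and $5$.
\end{proof}

\section{Proofs Of Theorems \ref{TheoremSeven} and \ref{TheoremSporadic}}

\begin{proof}[Proof of Theorem \ref{TheoremSeven}]
The congruence says that $f_{k,b}|U^a=0$. So we must show that
$f_{k,b}|U^{2m}\ne0$ and $f_{k,b}|U^{2m+1}=0$. The series
$\eta(6\tau)^4=q-4q^7+\cdots$ is the newform of weight $2$ and level $36$,
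which gives $\eta^4|U=3\eta^4$. Since $\theta_u^7=\theta_u(q^7)$, we find by
\eqref{EqU7} and induction that
\begin{align*}
f_{2,u}|U^{2m-1}&=3(-1)^u\eta^4\theta_{u+1},
&f_{2,u}|U^{2m}&=(-1)^u\eta^4\theta_{u+1}^7.
\end{align*}
Proposition \ref{PropFactor}, with $k_0=2$, $k_1=1$, $L=7^{2m}$, and $x=b-ks$,
gives
\begin{align*}
f_{k,b}=\frac1{\eta(L\tau)}\sum_{x\equiv b\ (k)}f_{2,x}\,q^{Lx^2/(4k)}.
\end{align*}
Therefore
\begin{align}\label{EqSeven}
f_{k,b}|U^{2m}&=\eta^3\left(\theta_1^7B_0-\theta_0^7B_1\right),
&B_u&=\sum_{\substack{x\equiv b\ (k)\\x\equiv u\ (2)}}q^{x^2/(4k)}.
\end{align}
If $k\nmid b$, then $\theta_1^7B_0$ and $\theta_0^7B_1$ have leading
coefficients $2$ and $1$. If $k\mid b$, then they have orders $\frac74$ and
$\frac k4$. In either case \eqref{EqSeven} is non-zero.

By Jacobi's identity $\eta^3=\sum_{y>0}\Jac{-4}yy\,q^{y^2/8}$, and the terms
with $7\mid y$ vanish modulo $7$. As $4k\equiv8\pmod7$, every exponent in
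\eqref{EqSeven} is congruent to $(x^2+y^2)/8$ with $7\nmid y$. This is non-zero
because $-1$ is not a square modulo $7$. Thus $f_{k,b}|U^{2m+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSporadic}]
First let $k=24$ and $\ell=5$, and write $f_s=f_{24,s}$. We consider the
functions $v$ on $\Z/24\Z$ such that $v(-s)=v(7s)=v(s)$ for all $s$, and
$v(s+12)=-v(s)$ for even $s$. The last condition says that $v$ is orthogonal to
the $12$-periodic functions supported on the even residues. These conditions
are preserved by the finite Fourier transform. So by \eqref{EqS}, the space $W$
of the sums $\sum_sv(s)f_s$ is preserved by $|_{-1/2}S$. It is spanned by the
six series below, each of which has its exponents in $\rho+\Z_{\ge0}$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
\mbox{series}&f_0-f_{12}&f_1+f_7&f_3&f_4-f_8&f_5+f_{11}&f_9\\
\hline
\rho&-1&-\frac{25}{48}&\frac5{16}&\frac23&\frac{47}{48}&\frac{29}{16}\\
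\rho\bmod5&4&0&0&4&4&4
\end{array}
$$
Thus $W$ is stable, and by (b) so is $(\Theta-\Theta^3)W\subseteq\cF_{35/2}$.
The operator $\Theta-\Theta^3$ removes exactly the terms whose exponents are
congruent to $0$, $1$, or $4$. From the table, every element of
$(\Theta-\Theta^3)W$ has order at least $2-\frac{25}{48}=\frac{71}{48}$. This
exceeds $\frac1{12}\cdot\frac{35}2=\frac{70}{48}$, so the space is zero. In
particular $f_9$ and $f_3$ have no exponents congruent to $2$ or $3$. These are
the four congruences modulo $5$.

Next let $k=56$ and $\ell=13$. The two congruences are the canonical ones for
$b=7t$, with $t=3$ and $t=1$. For odd $t$ we have $b+2\equiv t\pmod4$. By
Proposition \ref{PropFactor}, with $k_0=k_1=4$, and by \eqref{EqU13},
\begin{align*}
f_{56,7t}|U=C\eta^{12}\sum_{s\in\Z}(-1)^{t-s}f_{4,t-s}f_{4,s}\,
q^{7(t-2s)^2/16}.
\end{align*}
The summand changes sign under $s\mapsto t-s$, and so the sum is zero.
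\end{proof}

\end{document}
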